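\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sB}{\mathcal B}
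\newcommand{\sZ}{\mathcal Z}
\newcommand{\dd}{\mathbf d}
\newcommand{\xx}{\mathbf x}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Kb}{{\overline K}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\begin{document}
\title{Classifying ungraded orders in the Sklyanin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a 3-dimensional Sklyanin algebra that is not finite over its centre $\kk[g]$, and let $T=S^{(3)}$. Rogalski, Sierra and Stafford classified the maximal $T$-orders that are connected graded and have nontrivial image modulo $g$.

We classify all noetherian maximal $T$-orders, with no grading and no condition modulo $g$. Each is determined by two pieces of data: a virtual blowup defined over $\kk(g)$, whose divisor may move along the elliptic curve as $g$ varies, and a $\QQ$-divisor on the line $\Spec\kk[g]$. We also show that every maximal $T$-order contains $g$, and is noetherian exactly when it is finitely generated. The corresponding results hold for $S$ and all of its Veronese rings.
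\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Sklyanin algebra is the coordinate ring of a generic noncommutative projective plane \cite{ATV}, and describing the rings birational to it is a central part of Artin's programme \cite{Ar}. Rogalski, Sierra and Stafford \cite{RSS} discovered that its graded subrings are very rigid: under one technical hypothesis, the graded maximal orders in its third Veronese ring are blowups at divisors on an elliptic curve. This paper shows that the rigidity survives when the grading is dropped, although many new orders appear.

\subsection*{The main results}
Let $S$ be a quadratic Sklyanin algebra over an algebraically closed field $\kk$. It has a central element $g\in S_3$ for which $S/gS$ is a twisted homogeneous coordinate ring $B(E,\sL,\sigma)$ of an elliptic curve. We always assume that $|\sigma|=\infty$, and put $T=S^{(3)}$ and $\tau=\sigma^3$.

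An \emph{order} in an Ore domain $V$ is a subalgebra $U$ with the same quotient division ring $Q(U)=Q(V)$. Orders $U,U'$ are \emph{equivalent} if $aUb\subseteq U'$ and $a'U'b'\subseteq U$ for some nonzero $a,b,a',b'\in Q(V)$. An order $U$ is a \emph{maximal $V$-order} if no strictly larger order in $V$ is equivalent to it. The main theorem of \cite{RSS} says that if $U$ is a maximal $T$-order which is \emph{connected graded} and satisfies $\overline U:=(U+gT)/gT\neq\kk$, then $U=F\cap T$ for a virtual blowup $F$ of $T$. In particular, $U$ is noetherian.

To describe ungraded orders we regard $T$ as a family over $\mathbb A^1=\Spec\kk[g]$. Let $A=T[g^{-1}]_0$, filtered by $A_{\le n}=T_ng^{-n}$. The generic fibre of $T$ is $A_K=A\otimes K$, where $K=\kk(g)$. For an effective $\RR$-divisor $\Delta=\sum\Delta_c[c]$ on $\mathbb A^1$, define a subring of $P=A[g]$ by
\[
P(\Delta)=\sum_{n\ge0}\ \prod_{c\in\kk}(g-c)^{\lceil n\Delta_c\rceil}\,A_{\le n}\,\kk[g].
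\]
Thus $T=P([0])$. The \emph{slope} of $u\in P$ at $c$ is $\la_c(u)=\sup\{\la:u\in P(\la[c])\}$. For an order $U$ put $\la_c(U)=\inf_{u\in U}\la_c(u)$ and $\Delta(U)=\sum\la_c(U)[c]$. We say that $U$ \emph{attains its slopes} if each infimum is a minimum.

\begin{theorem}\label{intro1} {\rm (Theorem~\ref{main})}
Let $U$ be any maximal $T$-order. Then $g\in U$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $U$ is a finitely generated $\kk$-algebra;
\item[(b)] $U$ is left or right noetherian;
\item[(c)] $U$ attains its slopes;
\item[(d)] $U=R\cap P(\Delta)$ for a maximal $A_K$-order $R\supseteq K$ and a $\QQ$-divisor $\Delta\ge[0]$.
\end{enumerate}
The map $(R,\Delta)\mapsto R\cap P(\Delta)$ is a bijection from the pairs in {\rm (d)} onto the noetherian maximal $T$-orders.
\end{theorem}

The rings $R$ are the virtual blowups of \cite{RSS} that are defined over $K$.

\begin{proposition}\label{intro2} {\rm (Lemma~\ref{descent} and Proposition~\ref{facts}(4))}
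A $K$-subalgebra $R\subseteq A_K$ is a maximal $A_K$-order if and only if $R\otimes_K\Kb=F^\circ\cap A_\Kb$, where $F^\circ$ is the affine part of a virtual blowup of $T\otimes_\kk\Kb$ at a virtually effective divisor $\xx$ on $E_\Kb$ with $\deg\xx\le8$.
\end{proposition}

One may therefore think of $U$ as a blowup along a divisor on the surface $E\times\mathbb A^1$, with horizontal part $\xx$ and vertical part $\Delta-[0]$. For a graded order, $\xx$ is constant and $\Delta$ is supported at $0$. Both restrictions fail in general; see Section~\ref{EX}.

\begin{remarks}
(1) These results are proved simultaneously for $S$ and every $S^{(n)}$; see Lemma~\ref{veronese}.

(2) Theorem~\ref{intro1} contains the main theorem of \cite{RSS}. If $U$ is graded and $\overline U\ne\kk$, then a homogeneous $u\in U\smallsetminus(\kk+gT)$ has slope $1$ at $0$ and slope $0$ elsewhere. So (c) holds, and $U=R\cap T$ is \emph{$g$-divisible}, meaning that $U\cap gT=gU$. The $g$-divisible case is \cite[Theorem~7.4]{RSS}, which is an input to our proof.

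(3) For ungraded orders, $\overline U\neq\kk$ does not imply that $U$ is noetherian (Example~\ref{ex-vertical}). Condition (c) is its exact replacement.
\end{remarks}

\subsection*{History}
Rogalski \cite{Ro} classified the maximal orders in $T$ generated in degree one. The graded theorem above was proved in \cite{RSS}, using the blowups of \cite{RSS2}, and Hipwood \cite{Hi1,Hi2} extended it to $S$ and its other Veronese rings. Noetherian graded orders with $\overline U=\kk$ are described in \cite[Section~9]{RSS} after taking a Veronese ring and regrading. That regrading, which goes back to \cite[Lemma~2.7]{AS}, is the precursor of our slope at $0$. Graded overrings of $T$ are studied in \cite{RSS3}.

Ungraded subalgebras of the two-dimensional ring $A$ are treated in \cite{RSS1} and \cite[Section~7]{RSS}; they correspond to graded subalgebras of $T$ through Rees rings. We know of no earlier classification of ungraded orders in $S$ or $T$ themselves.

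Two ideas from \cite[Section~8]{RSS} are essential below. One is that $T/gT$ is a noetherian \emph{bimodule} over $\kk[x]$, for any nonscalar homogeneous $x$. The other is that a smallest nonzero ideal controls the effect of adjoining $g$. The definition of $P(\Delta)$ is modelled on Demazure's construction \cite{De}.

\subsection*{The proofs}
The graded arguments use induction on degree, which is no longer available. We work instead at one point $c\in\mathbb P^1$ at a time, with a ray of Gauss valuations $w_{c,\la}$ for $\la\ge0$. After replacing $U$ by an equivalent order, its generic fibre is a blowup at an effective divisor. Locally at $c$, and up to a scalar, this order contains the unit ball of $w_{c,\la}$ when $\la\gg0$. We lower $\la$ by an open-and-closed argument, which can stop only at the slope of $U$ (Theorem~\ref{local}). At $c=\infty$ nothing stops it, and this is why a maximal order contains $g$.

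The converse needs a separate argument. Its key step is to show that a maximal $R$ contains elements whose leading term survives in a prescribed fibre, however $R$ degenerates there.

\subsection*{Further results}
The method applies to all orders, maximal or not.

\begin{theorem} {\rm (Theorem~\ref{sandwich} and Corollary~\ref{hull})}
Let $U$ be any order in $T$ and put $R=UK$. Let $\Delta'\ge\Delta(U)$ be an $\RR$-divisor, the inequality being strict at each point where the slope is not attained. Then there are nonzero $a,b$ with
\[
a\bigl(R\cap P(\Delta')\bigr)b\ \subseteq\ U\ \subseteq\ R\cap P(\Delta(U)).
\]
If $U$ is finitely generated or one-sided noetherian, it lies in an equivalent noetherian maximal $T$-order.
\end{theorem}

In characteristic zero this gives a complete list of the equivalence classes of noetherian orders in $T$ in terms of divisors (Corollary~\ref{classes}). We do not classify the non-noetherian maximal orders beyond the displayed bounds. Nor do we decide whether the rings in Theorem~\ref{intro1} are strongly noetherian, or which non-effective divisors $\xx$ occur over $K$.

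\subsection*{Organisation of the paper}
Section~\ref{BASIC} fixes the hypotheses and records what we quote. Section~\ref{MODELS} constructs integral models of blowups, and Section~\ref{LOCAL} proves the local theorem. This is applied to arbitrary orders in Section~\ref{ARB} and to maximal orders in Section~\ref{MAX}. Examples are in Section~\ref{EX}.

\section{Basic results}\label{BASIC}

The field $\kk$ may have any characteristic. All our domains have finite Gelfand--Kirillov dimension over a central subfield, so are Ore domains. A commutative ring written as a subscript denotes extension of scalars. For a central subfield $F$, an \emph{$F$-order} is an order containing $F$. Subalgebras of filtered algebras carry the induced filtration. As usual, $B(E,\sN,\tau)=\bigoplus_{n\geq0} H^0(E,\sN_n)$ with $\sN_n=\sN\otimes\tau^*\sN\otimes\dots\otimes(\tau^{n-1})^*\sN$.

The following hypotheses are in force for the rest of the paper.

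\begin{assumption}\label{ass}
{\rm (i)} $A=\bigcup_{n\ge0}A_{\le n}$ is a filtered $\kk$-algebra with $\gr A=B=B(E,\sM,\tau)$, where $E$ is an elliptic curve, $\mu=\deg\sM\ge2$ and $|\tau|=\infty$. We fix elements $\xi_0=1,\xi_1,\dots$ of $A$, of degrees $d_i$, whose leading forms are a basis of $B$.

{\rm (ii)} $P=\bigoplus_i\kk[g]h^{\epsilon_i}\xi_i$ is a subalgebra of the polynomial ring $A[h]$, where $g=h^e$ and $0\le\epsilon_i<e$.

{\rm (iii)} For every algebraically closed field $\Omega\supseteq\kk$, each $\Omega$-order in $A_\Omega$ has a smallest nonzero ideal.
\end{assumption}

A reader interested only in $T$ may take $e=1$ and $P=A[g]$.

\begin{notation}
Put $K=\kk(g)$ and $P_K=P\otimes_{\kk[g]}K$, so that $P_K\otimes_KL=A_L$ for any field $L\supseteq\kk(h)$. For $c\in\kk$ and $f\in h^{\epsilon_i}K$, put $\ord_cf=\frac1e\ord_{g=c}(f^e)$. For $u=\sum f_i\xi_i\in P_K$ and real $\la\ge0$, set
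\[
w_{c,\la}(u)=\min_i\,(\ord_cf_i-\la d_i).
\]
This is a valuation; see Notation~\ref{setup}. For an effective $\RR$-divisor $\Delta$ on $\mathbb A^1$, let
\[
P(\Delta)=\{u\in P_K: w_{c,\Delta_c}(u)\ge0\text{ for all }c\in\kk\}.
\]
Slopes are defined as in the introduction. Explicitly, $\la_c(u)=\min_{d_i>0}(\ord_cf_i)/d_i$. If $u\in P\smallsetminus\kk[g]$, this is a rational number, and it is zero for almost all $c$. Hence $\Delta(U)$ is an effective $\RR$-divisor for every order $U$ in $P$, and it is a $\QQ$-divisor if $U$ attains its slopes.
\end{notation}

The Rees ring of $A$ is an elliptic algebra in the sense of \cite[Assumption~2.1]{RSS}. Taking Rees rings identifies orders in $A$ with the divisible graded orders of that paper, compatibly with equivalence and maximality \cite[Lemma~7.8, Corollary~7.9]{RSS}. We quote the following in this affine form. Two divisors are \emph{$\tau$-equivalent} if they have the same degree on each $\tau$-orbit. A divisor $\xx$ is \emph{virtually effective} if $\xx_n=\xx+\tau^{-1}\xx+\dots+\tau^{1-n}\xx$ is effective for $n\gg0$.

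\begin{proposition}\label{facts}
Let $A$ satisfy Assumption~\ref{ass}{\rm (i)} over any algebraically closed field.
\begin{enumerate}
\item Every subalgebra of $A$ or of $B$ is finitely generated and noetherian \cite[Theorem~2.9]{RSS1}.
\item If a graded subalgebra $H\subseteq B$ has the same graded quotient ring as $B$, then $H_n=H^0(E,\mathcal Y\otimes\sN_n)$ for $n\gg0$, with $\mathcal Y$ invertible and $\sN$ ample \cite[Theorem~3.1]{RSS}.
\item For each effective divisor $\dd$ of degree $<\mu$ there is a maximal $A$-order $A(\dd)$ with $\gr A(\dd)=B(E,\sM(-\dd),\tau)$. Every order $R$ in $A$ is equivalent to some $A(\dd)$ such that $RA(\dd)$ is a finitely generated right $A(\dd)$-module. If $\dd,\dd'$ are $\tau$-equivalent, then $A(\dd)$ and $A(\dd')$ are equivalent. If $\gr A(\dd)$ and $\gr A(\dd')$ are equivalent, then $\dd,\dd'$ are $\tau$-equivalent \cite[Proposition~4.10, Theorem~5.25, Corollary~5.27, Lemma~5.1]{RSS}.
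\item The maximal $A$-orders are the rings $R=F^\circ\cap A$, where $F^\circ$ is the affine part of a virtual blowup of the Rees ring of $A$ at a virtually effective divisor $\xx$ of degree $<\mu$. The ring $\gr R$ agrees with $B(E,\sM(-\xx),\tau)$ in large degree \cite[Theorem~7.4]{RSS}.\qed
\end{enumerate}
\end{proposition}

The last sentence is the only property of virtual blowups that we use. Equivalence passes to associated graded rings, so (3) shows that any order $R$ with $\gr R=B(E,\sM(-\dd),\tau)$ is equivalent to $A(\dd)$.

\begin{lemma}\label{easy}
Let $V,V'$ be Ore domains.
\begin{enumerate}
\item If $V\subseteq V'$ and $Q(V')$ is finite dimensional over $Q(V)$ on both sides, then every nonzero one-sided $V'$-submodule of $Q(V')$ meets $V$ nontrivially.
\item If $V,V'$ are equivalent, a real valuation of $Q(V)$ that is nonnegative on $V$ is nonnegative on $V'$.
\item If $V,V'$ are equivalent and $V'$ has a smallest nonzero ideal $J'$, then $V$ has a smallest nonzero ideal.
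\end{enumerate}
\end{lemma}

\begin{proof}
(1) The submodule contains some $0\neq\alpha\in V'$. Use a linear relation over $V$ among the powers of $\alpha$ with nonzero constant term.

For (2) and (3), let $aV'b\subseteq V$. If $q\in V'$ then $aq^nb\in V$ for all $n$, which gives (2). If $I\ne0$ is an ideal of $V$, then $V'bIaV'\supseteq J'$, so $I\supseteq aV'bIaV'b\supseteq aJ'b$. This gives (3).
\end{proof}

\begin{lemma}\label{veronese}
Every Veronese ring $S^{(n)}$ is isomorphic to $P(\delta[0])$ for some data satisfying Assumption~\ref{ass}. One may take $(\mu,e,\delta)=(9,1,3/n)$ if $3\mid n$, and $(\mu,e,\delta)=(3,3,1/(3n))$ otherwise.
\end{lemma}

\begin{proof}
In this proof write $g_S$ for the central cubic of $S$. If $3\mid n$, take $A=T/(g_S-1)$ and $P=A[h]$. Otherwise take $A=S/(g_S-1)$, with its $\ZZ/3$-grading $A=\bigoplus A^{[j]}$, and $P=\bigoplus_{m\ge0}A^{[nm]}h^m$. Choose the $\xi_i$ to be images of homogeneous elements. Sending $s\in S_{nm}$ to its image in $A$ times $h^m$ identifies $S^{(n)}$ with $P(\delta[0])$.

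It remains to check (iii), and we may assume that $\Omega=\kk$. For $T/(g_S-1)$ this is \cite[Corollary~8.5]{RSS}. So let $R$ be an order in $A=S/(g_S-1)$, equivalent to $A(\dd)$ with $\deg\dd\le2$. By \cite[Theorem~1.4]{Hi1} there is a graded subalgebra $S(\dd)\subseteq S$, with the same graded quotient ring, such that $S(\dd)\cap g_SS=g_SS(\dd)$ and $S(\dd)/(g_S)=B(E,\sL(-\dd),\sigma)$. Its image $A'$ in $A$ is an order with $\gr A'=B(E,\sL(-\dd),\sigma)$, so is equivalent to $R$.

The domain $A'$ is $\ZZ/3$-graded. Its identity component is an order in $T/(g_S-1)$, and so has a smallest nonzero ideal. By Lemma~\ref{easy}(1), every nonzero ideal of $A'$ contains that ideal. Now apply Lemma~\ref{easy}(3).
\end{proof}

For $x=y$ the next result is \cite[Lemma~8.6]{RSS}, and the proof is the same.

\begin{lemma}\label{bimod}
Let $B'=B(E,\sN,\tau)$ with $\deg\sN>0$, and let $x\in B'_r$, $y\in B'_s$ be nonzero, with $r,s>0$. Then $xB'+B'y$ has finite codimension in $B'$. Hence $B'$ is a finitely generated module over the commutative ring $\kk[X,Y]$, where $X$ is left multiplication by $x$ and $Y$ is right multiplication by $y$.
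\end{lemma}

\begin{proof}
The spaces $xB'_{n-r}$ and $B'_{n-s}y$ consist of the sections of $\sN_n$ vanishing on $\operatorname{div}x$ and on $\tau^{s-n}(\operatorname{div}y)$, respectively. For $n\gg0$ these divisors are disjoint, and by Riemann--Roch the two spaces span $B'_n$.
\end{proof}

In particular, every nonzero ideal of a filtered algebra with associated graded ring $B'$ has finite codimension.

\begin{lemma}\label{relative}
Let $D\supseteq\kk$ be a Dedekind domain and $\sN$ an invertible sheaf on $E_D$ of positive degree on the fibres. Then $\sB=B(E_D,\sN,\tau)$ is noetherian, and $\sB_m\sB_n=\sB_{m+n}$ for $m,n\ge3$.
\end{lemma}

\begin{proof}
Every coherent sheaf on $E_D$ is a quotient of a sum of invertible sheaves, $H^2$ vanishes, and the fibre degree of $\sN_n$ tends to infinity. So $\sN$ is left and right $\tau$-ample, and $\sB$ is noetherian by \cite[Theorem~4.5]{AZ}; see also \cite[Section~7]{Ke}. By base change and Nakayama's lemma, the second claim can be checked on the closed fibres, where it is \cite[Lemma~3.1]{Ro}.
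\end{proof}

\section{Integral models}\label{MODELS}

In this section and the next, $O\supseteq\kk$ is a discrete valuation ring with residue field $\kk$, fraction field $L$, uniformiser $\pi$ and valuation $v$, where $v(\pi)=1$. We show that blowups at effective divisors have good reduction over $O$, and then normalise their modules of rank one.

For $\la\ge0$ define $w_\la$ on $A_L$ by
\[
w_\la\Bigl(\sum f_i\xi_i\Bigr)=\min_i\,(v(f_i)-\la d_i).
\]
The associated graded ring is $A[\pi^{\pm1}]$ if $\la=0$. If $\la>0$ it is $B[\pi^{\pm1}]$, with $\pi^mB_n$ in weight $m-\la n$. These are domains, so $w_\la$ is a valuation and extends to $Q=Q(A_L)$. We call the image of $q$ in the graded ring its \emph{initial form}. For $0\neq q\in A_L$, the function $\la\mapsto w_\la(q)$ is continuous, concave, piecewise linear and nonincreasing.

An element of $A_O$ is \emph{monic} if its leading form in $B_O$ is nonzero modulo $\pi$. Equivalently, $x\in A_L$ is monic of degree $n$ if and only if $w_\la(x)=-\la n$ for all $\la\ge0$.

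\begin{definition}
A \emph{model} is an $O$-subalgebra $\La\subseteq A_O$ which is an order and satisfies $\gr\La=B(E_O,\sM(-\dd),\tau)$. Here $\dd$ is the closure in $E_O$ of an effective divisor of degree $<\mu$ on $E_L$. We write $B'=\gr\La/\pi\gr\La$ and
\[
\La(\la)=\{r\in\La_L:w_\la(r)\ge0\}.
\]
\end{definition}

Thus $B'\subseteq B$ is a twisted homogeneous coordinate ring. Since $\gr\La$ is a direct summand of $B_O$, the model $\La$ has a filtered $O$-basis of monic elements which extends to one of $A_O$, and $w_\la$ can be computed in this basis. Therefore $\La(\la)=\sum_n\pi^{\lceil\la n\rceil}\La_{\le n}$, and for $\la>0$ the graded ring of $(\La_L,w_\la)$ is $B'[\pi^{\pm1}]$.

\begin{lemma}\label{monic}
Let $\La$ be a model and let $x,y\in\La$ be monic of degrees $r,s>0$. Let $\la\ge0$ satisfy $\la r,\la s\in\ZZ$. Then $\La(\la)$ is a finitely generated $O[X,Y]$-module, where $X$ is left multiplication by $\pi^{\la r}x$ and $Y$ is right multiplication by $\pi^{\la s}y$.
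\end{lemma}

\begin{proof}
By Lemma~\ref{bimod} and Nakayama's lemma, $\La_{\le n}=x\La_{\le n-r}+\La_{\le n-s}y+\La_{\le n-1}$ for $n\gg0$. Multiply by $\pi^{\lceil\la n\rceil}$ and use induction on $n$.
\end{proof}

\begin{proposition}\label{good}
Let $R'$ be an $L$-order in $A_L$ with $\gr R'=B(E_L,\sM(-\dd),\tau)$, where $\dd$ is effective of degree $<\mu$. Then $\La=R'\cap A_O$ is a model, and $\overline\La=\La/\pi\La$ is an order in $A$.
\end{proposition}

\begin{proof}
Clearly $\overline\La\subseteq A$. Given $a\in A$, choose $0\neq s\in R'$ with $as\in R'$, and scale it so that $w_0(s)=0$. Then $s,as\in\La$, and reducing modulo $\pi$ shows that $\overline\La$ is an order.

Put $\nu=\mu-\deg\dd$. Since $R'$ contains $L$ and an element of degree one, $\La$ contains a monic $x$ of degree one. Let $X,Y$ be left and right multiplication by $x$. By Lemma~\ref{monic} for the model $A_O$, the $O[X,Y]$-module $\La$ is finitely generated. It has no $\pi$-torsion, so it becomes free on localising at the prime $(\pi)$. Hence the rank of $\overline\La$ over $\kk[X,Y]$ equals the rank of $R'$ over $L[X,Y]$.

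By Lemma~\ref{bimod}, the associated graded modules of $R'$ and $\overline\La$ are finitely generated. In either case the $n$th filtered piece therefore has dimension $\rho n^2/2+O(n)$, where $\rho$ is the rank. For $R'$ this gives $\rho=\nu$. So when Proposition~\ref{facts}(2) is applied to $H=\gr\overline\La$, we must have $\deg\sN=\nu$.

Let $r_n$ be the degree of the invertible sheaf generated by $H_n$. Then $r_{m+n}\ge r_m+r_n$ and $r_n/n\to\nu$, so $r_n\le\nu n$. Thus $\dim H_n\le\max(1,r_n)\le\nu n$ for $n\ge1$, and $\dim_\kk\overline\La_{\le n}\le\dim_LR'_{\le n}$. It follows that the injection $\La_{\le n}/\pi\La_{\le n}\to\overline\La_{\le n}$ is bijective for all $n$. Hence $\gr\La/\pi\gr\La$ embeds in $B$. This means that $\gr\La=\gr R'\cap B_O=B(E_O,\sM(-\dd),\tau)$.
\end{proof}

\begin{lemma}\label{normalise}
Let $\La$ be a model and $M\subset Q$ a nonzero finitely generated right $\La_L$-module. There are $m\in M$ and $p\in Q$ such that $pM\subseteq\La_L$ and $pm$ is monic. The degree of $pm$ can be taken to be a positive multiple of any given positive integer.
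\end{lemma}

\begin{proof}
We may assume that $M\subseteq\La_L$. The Rees ring $\widetilde\La=\bigoplus\La_{\le j}t^j$ is noetherian by Lemma~\ref{relative}. The central regular sequence $\pi,t$ generates an ideal $\fp$ with $\widetilde\La/\fp=B'$. Let $\mathcal C$ be the set of homogeneous elements outside $\fp$. These are the elements $xt^{\deg x}$ with $x$ monic.

We recall why $\mathcal C$ is an Ore set (compare \cite[Section~4.2]{MR}). Let $s\in\mathcal C$ and $G=\widetilde\La/s\widetilde\La$. Each $G\fp^j/G\fp^{j+1}$ is a quotient of a sum of copies of the torsion $B'$-module $G/G\fp$. Given a homogeneous $\gamma\in G$, the Artin--Rees lemma gives $j$ with $\gamma\widetilde\La\cap G\fp^j\subseteq\gamma\fp$. So $\gamma s'\in\gamma\fp$ for some $s'\notin\fp$. Hence $\gamma$ is killed by an element outside $\fp$, and so by a homogeneous one. The other side is symmetric.

In $\Gamma=\widetilde\La\mathcal C^{-1}$, every homogeneous element outside $\fp\Gamma$ is a unit. Put $\widetilde M=\bigoplus(M\cap\La_{\le j})t^j$. The module $\Gamma/\widetilde M\Gamma$ has no $\pi$-torsion, so the Koszul complex on $\pi,t$ gives
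\[
\Tor_1^\Gamma(\widetilde M\Gamma,\Gamma/\fp\Gamma)=\Tor_2^\Gamma(\Gamma/\widetilde M\Gamma,\Gamma/\fp\Gamma)=0.
\]
By the graded Nakayama lemma, the right ideal $\widetilde M\Gamma$ is free. It is therefore generated by one element $mt^j\in\widetilde M$. Set $t=1$ and clear left denominators in finitely many generators of $m^{-1}M$. This gives a monic $x$ with $xm^{-1}M\subseteq\La_L$. Take $p=xm^{-1}$. To adjust the degree, multiply $m$ on the right by a monic element of $\La$.
\end{proof}

\section{Orders over a discrete valuation ring}\label{LOCAL}

This section contains the local result on which the classification rests. Fix a model $\La$ and an $O$-subalgebra $V'\subseteq\La_L$ with $V'L=\La_L$. No finiteness condition is imposed on $V'$. Put
\[
\Sigma=\{\la\ge0:\ \pi^N\La(\la)\subseteq V'\text{ for some }N\geq 0\}.
\]

\begin{theorem}\label{local}
Let $V\subseteq A_L$ be an $O$-subalgebra equivalent to $V'$.
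\begin{enumerate}
\item Let $\la_0\geq0$. If some $u\in V$ has $w_\la(u)<0$ for all $\la>\la_0$, then $\la_0\in\Sigma$.
\item If $w_0$ takes a negative value on $V$ and $\La/\pi\La$ has a smallest nonzero ideal, then $V$ contains a nonzero $L$-subspace.
\end{enumerate}
\end{theorem}

The set $\Sigma$ is closed upwards. Any finite subset of $\La_L$ lies in some $\pi^{-N}V'$, so Lemma~\ref{monic} shows that
\begin{equation}\label{crit}
\text{if $\pi^mx\in V'$ with $m\ge0$ and $x$ monic of degree $n>0$, then $m/n\in\Sigma$.}
\end{equation}
In particular $\Sigma\ne\emptyset$. The next two lemmas are the closedness and openness steps.

Fix $\la_1\ge0$. For $0\neq q\in A_L$ and all $\la$ slightly larger than $\la_1$, the initial form of $q$ for $w_\la$ is a fixed monomial $\pi^{m(q)}q^\sharp$, with $q^\sharp\in B_{n(q)}$. This monomial is multiplicative in $q$, and $w_{\la_1}(q)=m(q)-\la_1n(q)$. If $q\in\La_L$ then $q^\sharp\in B'$. Every nonzero homogeneous element of $B'$ is $q^\sharp$ for some monic $q\in\La$.

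\begin{lemma}\label{closed}
Let $V$ be as in the theorem and suppose that $(\la_1,\infty)\subseteq\Sigma$. If some $u\in V$ has $w_{\la_1}(u)\le0$ and $n(u)>0$, then $\la_1\in\Sigma$.
\end{lemma}

\begin{proof}
We first construct a set $\sZ\subseteq\La_L$ and an integer $N\geq0$ such that:
\begin{enumerate}
\item[(i)] $\pi^Nz\in V'$ and $m(z)\le\la_1n(z)+N$ for all $z\in\sZ$;
\item[(ii)] the elements $z^\sharp$ span $B'$;
\item[(iii)] each $z\in\sZ$ is a product of elements of one fixed finite subset of $A_L$.
\end{enumerate}
Choose nonzero $a,b\in V$ and $a',b'\in V'$ with $aV'b\subseteq V$ and $a'Vb'\subseteq V'$. Clearing denominators, we may assume that $a'a,bb'\in V'$. Put $y=(a'a)^\sharp$ and $y'=(bb')^\sharp$, which lie in $B'$.

By Lemma~\ref{bimod}, $B$ is a noetherian $\kk[u^\sharp]$-bimodule. So there are finitely many monic $x_l\in\La$ such that $a^\sharp B'b^\sharp$ lies in the bimodule generated by the $(ax_lb)^\sharp$. Since $B'$ is noetherian, there are also finitely many monic $\alpha_r,\beta_s\in\La$ with $B'yB'=\sum\alpha_r^\sharp yB'$ and $B'y'B'=\sum B'y'\beta_s^\sharp$. Consider the elements
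\[
z=\alpha_r\,a'\,u^i\,(ax_lb)\,u^j\,b'\,\beta_s\qquad(i,j\ge0).
\]
They satisfy (i) with one value of $N$, because $u\in V$ and $m(u)\le\la_1n(u)$. The span of the $z^\sharp$ contains $\sum\alpha_r^\sharp yB'y'\beta_s^\sharp=B'yB'y'B'$, which has finite codimension in $B'$. Adding finitely many monic elements gives $\sZ$.

By (iii) there is a rational $\la>\la_1$ for which every $z\in\sZ$ has initial form $\pi^{m(z)}z^\sharp$. Let $0\neq q\in\La(\la_1)$. Its initial form for $w_\la$ is a sum of terms $\pi^mx$, with $x\in B'_n$ and $m\ge\la_1n$. For each term write $x=\sum\gamma_zz^\sharp$, with $\gamma_z\in\kk$ and $n(z)=n$. Then $\sum\gamma_z\pi^{m-m(z)}z$ has initial form $\pi^mx$, and by (i) it lies in $\La(\la_1)\cap\pi^{-2N}V'$.

Subtracting these elements from $q$ gives an element of $\La(\la_1)$ with larger $w_\la$. The values of $w_\la$ are discrete, so by repeating this we can make $w_\la$ as large as we please. Since $\la\in\Sigma$, the remainder eventually lies in $V'$. Thus $\La(\la_1)\subseteq\pi^{-2N}V'$.
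\end{proof}

Suppose now that $\pi^N\La(\la)\subseteq V'$, and consider the conductor
\[
\fc=\{q\in\La_L:\La(\la)\,q\,\La(\la)\subseteq V'\}\subseteq V'.
\]
It is a $\La(\la)$-bimodule, it is closed under multiplication, and it contains $\pi^N\La(\la)$ and $\pi^{2N}V'$. If $w_\la$ takes a negative value on $V'$, it therefore takes arbitrarily negative values on $\fc$.

\begin{lemma}\label{open}
Suppose that $0<\la\in\Sigma$ and that $w=w_\la$ takes a negative value on $V'$. Then $\inf\Sigma<\la$.
\end{lemma}

\begin{proof}
Pick $u\in\fc$ with $w(u)\le-4$, and let $I$ be the ideal of $B'[\pi^{\pm1}]$ generated by its initial form. We claim that $I$ contains a nonzero homogeneous element of $B'$. Choose $0\neq z=\sum_j\pi^{m_j}x_j\in I$ with as few terms as possible, where the $x_j\in B'$ are homogeneous of distinct degrees. Suppose that there are at least two terms. The graded quotient ring of $B'$ is $\kk(E)[t^{\pm1};\tau]$ and $|\tau|=\infty$, so there is $\varphi\in\kk(E)$ with $\psi:=x_1^{-1}\varphi x_1\ne x_2^{-1}\varphi x_2$. Then $\varphi z-z\psi$ is nonzero and shorter than $z$. Clearing denominators on both sides puts it in $I$, a contradiction. This proves the claim.

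Lifting from the graded ring, we obtain a monic $x\in\La$ of positive degree and an equation
\[
y:=\pi^mx=\sum_j\alpha_ju\beta_j+r,
\]
where $\alpha_j,\beta_j\in\La_L$ and $w(\alpha_ju\beta_j)=w(y)<w(r)$. Multiply by a power of $\pi$ so that $1\le w(y)-w(u)<2$. Then move powers of $\pi$ between $\alpha_j$ and $\beta_j$ so that both lie in $\La(\la)$. Now $p=y-r$ lies in $\fc$, and $\delta:=-w(y)>2$.

For $k\ge1$ put $l=\lceil(k-1)\delta\rceil+1$. Then
\[
\pi^l(y^k-r^k)=\sum_{i=0}^{k-1}\bigl(\pi^{\lceil i\delta\rceil}y^i\bigr)\,p\,\bigl(\pi^{l-\lceil i\delta\rceil}r^{k-1-i}\bigr)\in\fc,
\]
because the bracketed factors lie in $\La(\la)$. Also $w(\pi^lr^k)\ge k(w(r)+\delta)-\delta\ge N$ for $k\gg0$, so $\pi^lr^k\in\fc$. Hence $\pi^ly^k\in V'$. This is a power of $\pi$ times the monic element $x^k$, and $w(\pi^ly^k)<2-\delta<0$. By \eqref{crit}, $\Sigma$ contains a number smaller than $\la$.
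\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
We first show that
\begin{equation}\label{neg}
\text{if $w_\la$ takes a negative value on $V$, then $\la\in\Sigma$.}
\end{equation}
Otherwise $\la_1=\inf\Sigma\ge\la$, and by Lemma~\ref{easy}(2) some $u_0\in V'$ has $w_{\la_1}(u_0)<0$. Let $x\in V'$ be a nonzero scalar multiple of a monic element of positive degree. For $j\gg0$, Lemma~\ref{closed} applies to $u_0^jx$, with $V'$ in place of $V$. So $\la_1\in\Sigma$, whence $\la_1>\la\ge0$. This contradicts Lemma~\ref{open}.

(1) If $w_{\la_0}(u)<0$, use \eqref{neg}. Otherwise take $\la_1=\la_0$; then $w_{\la_1}(u)=0$ and $n(u)>0$. By \eqref{neg} we have $(\la_1,\infty)\subseteq\Sigma$, so Lemma~\ref{closed} applies.

(2) By \eqref{neg}, $\pi^N\La\subseteq V'$ for some $N$. Form $\fc$ for $\la=0$ and pick $u\in\fc$ with $w_0(u)=-1$. Then $I=\La\pi u\La\subseteq\pi\fc$ is an ideal of $\La$ which is nonzero modulo $\pi$. Let $\fm$ be the preimage of the smallest nonzero ideal of $\La/\pi\La$. Then $\fm\subseteq I+\pi\La$, so
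\[
\fm^{N+1}\subseteq I+\pi^{N+1}\La\subseteq\pi\fc.
\]
Thus $\fm^{(N+1)j}\subseteq\pi^jV'$ for all $j\geq1$, and $Lq\subseteq V'$ for every $q\in\bigcap_j\fm^j$.

It remains to see that this intersection is nonzero. Let $s=\dim_\kk\La/\fm<\infty$. The smallest nonzero ideal of a domain is idempotent, so $\fm^j+\pi\La=\fm$. As $\pi^j\in\fm^j$, the $O$-module $\La/\fm^j$ is generated by $s$ elements. This ring therefore satisfies the standard identity of degree $s+1$. The ring $\La$ does not, since $B'$ satisfies no polynomial identity. Hence $V'$ contains a nonzero $L$-subspace, and so does the equivalent order $V$.
\end{proof}

\section{Arbitrary orders}\label{ARB}

We now apply Theorem~\ref{local} at every place of $K$, beginning with the place at infinity.

\begin{notation}\label{setup}
Let $R$ be a $K$-order in $P_K$. Then $R_\Kb$ is an order in $A_\Kb$. Its smallest nonzero ideal meets $R$ by Lemma~\ref{easy}(1), and the intersection $J$ is the smallest nonzero ideal of $R$.

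Choose $\dd$ for $R_\Kb$ as in Proposition~\ref{facts}(3). Choose a finite extension $L$ of $\kk(h)$ over which $\dd$, the finitely generated algebra $A(\dd)$ and the equivalence are defined. We obtain an $L$-order $R'\subseteq A_L$, equivalent to $R_L$, such that $\gr R'=B(E_L,\sM(-\dd),\tau)$ and $R_LR'$ is a finitely generated right $R'$-module. The ring $R_L$ is noetherian, since $R_\Kb$ is.

Let $D$ be the integral closure of $\kk[g]$ in $L$. For each place $\fq$ of $L$, with valuation ring $O_\fq$, the ring $R'\cap A_{O_\fq}$ is a model by Proposition~\ref{good}. If $\fq$ lies over $c\in\kk$ with ramification index $r$, then $w_{c,\la}$ is the restriction of the valuation $w_{\fq,\la}:=r^{-1}w_{r\la}$, where $w_{r\la}$ is formed using $O_\fq$.
\end{notation}

\begin{lemma}\label{transport}
Let $Z\subseteq L$ be a subalgebra with fraction field $L$, and $V$ a $Z$-subalgebra of $A_L$ with $VL=R_L$. Then $V$ is equivalent to a $Z$-subalgebra $V'\subseteq R'$ with $V'L=R'$.
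\end{lemma}

\begin{proof}
Let $aR'b\subseteq R_L$ and $a'R_Lb'\subseteq R'$. The bimodule $M=R_LaR'\subseteq R_Lb^{-1}$ is finitely generated on the left, say by nonzero elements $m_j$. Put $M_0=\sum Vm_j$ and $V'=\{q\in R':M_0q\subseteq M_0\}$. Since $M=LM_0$, we have $V'L=R'$.

Choose $s\ne0$ with $M_0s\subseteq V$. Then $m_1V's\subseteq V$, and $sVm_1$ stabilises $M_0$ on the right. So $\alpha V\beta\subseteq V'$ for any nonzero $\alpha\in sV\cap a'R_L$ and $\beta\in Vm_1\cap R_Lb'$.
\end{proof}

\begin{proposition}\label{centre}
Every order $U$ in $P$ is equivalent to $U[g]$.
\end{proposition}

\begin{proof}
Use Notation~\ref{setup} for $R=UK$. Let $\fq$ be a place over $\infty$ and put $V=UO_\fq$. We have $U\subseteq A[h]$, and $U\not\subseteq A$ because $g\in Q(U)$. So $w_0$ takes a negative value on $V$. By Proposition~\ref{good} and Assumption~\ref{ass}(iii), the special fibre of the model at $\fq$ has a smallest nonzero ideal. Lemma~\ref{transport} and Theorem~\ref{local}(2) now show that the largest $L$-subspace of $V$ is nonzero. It is an ideal of $R_L$, so it contains $J$.

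Let $O_\infty=\kk[g^{-1}]_{(g^{-1})}$, with integral closure $\widetilde O$ in $L$. Then $J\subseteq\bigcap_{\fq\mid\infty}UO_\fq=U\widetilde O$. Since $\widetilde O$ has an $O_\infty$-basis containing $1$, it follows that $J\subseteq UO_\infty$.

Pick $0\neq b\in J\cap U$ and put $I=UbU$. Then $gb\in J=JbJ\subseteq IO_\infty$. Thus $\varphi gb\in I[g^{-1}]$ for some $\varphi\in1+g^{-1}\kk[g^{-1}]$, and hence $gb\in I[g^{-1}]$. For some $n\geq1$ we get $g^nI\subseteq\sum_{i<n}g^iI$, so $I[g]=\sum_{i<n}g^iI$. Choose $0\ne a\in U$ with $ag^i\in U$ for $0\leq i<n$. Then $aU[g]b\subseteq aI[g]\subseteq U$.
\end{proof}

\begin{theorem}\label{sandwich}
Let $U$ be an order in $P$ and $R=UK$. Let $\Delta'$ be an $\RR$-divisor such that, for each $c\in\kk$, some $u\in U$ has $\la_c(u)\le\Delta'_c$. Then $a(R\cap P(\Delta'))b\subseteq U$ for some nonzero $a,b\in U$.

In particular, if $U$ attains its slopes, then it is contained in and equivalent to $R\cap P(\Delta(U))$.
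\end{theorem}

\begin{proof}
Apply Lemma~\ref{transport} to $V=UD$ to obtain $V'$. By Proposition~\ref{good}, the ring $R'\cap A_D$ has associated graded ring $B(E_D,\sM(-\dd),\tau)$. It is thus a finitely generated $D$-algebra by Lemma~\ref{relative}, and so lies in $V'[f^{-1}]$ for some $0\ne f\in\kk[g]$. Put
\[
W'=\{q\in R':w_{\fq,\Delta'_c}(q)\ge0\text{ for all }c\in\kk\text{ and all }\fq\mid c\}\subseteq R'\cap A_D.
\]
At each of the finitely many primes $\fq$ of $D$ dividing $f$, Theorem~\ref{local}(1) applies to the equivalent orders $VO_\fq$ and $V'O_\fq$. So there is $N$ with $f^NW'\subseteq V'O_\fq$ for every maximal ideal $\fq$ of $D$. Hence $f^NW'\subseteq V'$.

Put $W=R\cap P(\Delta')$ and let $a'R_Lb'\subseteq R'$, with $a',b'\in R'$ nonzero. After multiplying $a'$ and $b'$ by a suitable polynomial in $g$, we have $a'Wb'\subseteq W'$. Therefore $\alpha W\beta\subseteq UD$ for some nonzero $\alpha,\beta$. By Lemma~\ref{easy}(1) we may take $\alpha,\beta\in U$. Since $D$ has a $\kk[g]$-basis containing $1$, we get $\alpha W\beta\subseteq UD\cap R=U[g]$. Now use Proposition~\ref{centre}.
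\end{proof}

\begin{proposition}\label{attain}
An order $U$ in $P$ that is finitely generated, or left or right noetherian, attains its slopes.
\end{proposition}

\begin{proof}
If $U$ is finitely generated, then $\la_c(U)$ is the least slope of a generator. Suppose that $U$ is right noetherian and that $\la_1=\la_c(U)$ is not attained. Write $w_\la=w_{c,\la}$. Since $\la_c(u)>\la_1$ for all $u\in U$, we have $U=\kk\oplus\mathfrak n$, where $\mathfrak n=\{u\in U:w_{\la_1}(u)>0\}$. Write $\mathfrak n=\sum_{j=1}^su_jU$ and choose $\la_2>\la_1$ with $w_{\la_2}(u_j)\ge0$ for all $j$. Iterating $U=\kk+\sum u_jU$ shows that $U'=\kk\langle u_1,\dots,u_s\rangle$ is dense in $U$ for the valuation $w_{\la_1}$.

For $0\ne q\in R$, let $\ell(q)$ be the value at $\la_2$ of the linear function that agrees with $\la\mapsto w_\la(q)$ just to the right of $\la_1$. Then $\ell$ is additive on products, and $\ell(q)\ge w_{\la_2}(q)$ by concavity. Also $\ell(q)=\ell(q')$ whenever $w_{\la_1}(q-q')>w_{\la_1}(q)$. Hence $\ell\ge0$ on $U'$, and so on $U$.

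Pick $0\ne r\in R$ whose $\xi_0$-coefficient is zero, so that $w_\la(r)$ is strictly decreasing in $\la$. Choose a rational $\la'\in(\la_1,\la_2)$ such that $w_\la(r)$ is linear on $[\la_1,\la']$. Take $\Delta'$ as in Theorem~\ref{sandwich}, with $\Delta'_c=\la'$. After replacing $r$ by a $K$-multiple of one of its powers, we have $r\in P(\Delta')$ and $w_{\la'}(r)=0$. Then $\ell(r)<0$. But $ar^jb\in U$ for all $j$, which contradicts $\ell\ge0$. The left noetherian case is symmetric.
\end{proof}

\section{The structure of maximal orders}\label{MAX}

It remains to identify the generic fibres of maximal orders and to prove that the rings $R\cap P(\Delta)$ are noetherian.

\begin{lemma}\label{descent}
A $K$-subalgebra $R\subseteq P_K$ is an order, respectively a maximal $P_K$-order, if and only if $R_\Kb$ is an order in $A_\Kb$, respectively a maximal $A_\Kb$-order.
\end{lemma}

\begin{proof}
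Suppose that $R_\Kb$ is an order and let $p\in P_K$. The right ideal $\{s\in R_\Kb:ps\in R_\Kb\}$ meets $R$ by Lemma~\ref{easy}(1), so $R$ is an order. The only other implication needing proof is that maximality ascends.

So let $R$ be maximal, with smallest nonzero ideal $J=J^2$. If $q\in P_K$ and $qJ\subseteq R$, then $qJ\subseteq J$. Such $q$ therefore form an order containing and equivalent to $R$, so they lie in $R$. Expanding in a $K$-basis of $\Kb$, we see that if $q\in A_\Kb$ and $qJ\subseteq R_\Kb$, then $q\in R_\Kb$. The same holds with $Jq$ in place of $qJ$.

Now let $R_\Kb\subseteq R_1\subseteq A_\Kb$ with $aR_1b\subseteq R_\Kb$, where $a,b\in R_\Kb$ are nonzero. Since $J\subseteq R_\Kb bR_\Kb$, we have $aR_1J\subseteq R_\Kb$, and so $aR_1\subseteq R_\Kb$. Since $J\subseteq R_\Kb aR_\Kb$, this gives $JR_1\subseteq R_\Kb$, and so $R_1=R_\Kb$.
\end{proof}

For the next two results fix a maximal $P_K$-order $R\supseteq K$ and use Notation~\ref{setup}. Enlarge $L$ so that the divisor $\xx$ of Proposition~\ref{facts}(4) is defined over it. Put $M=R_LR'$, a finitely generated right $R'$-module containing $1$. The ring $\{q\in Q(A_L):qM\subseteq M\}$ lies between $R_L$ and $M\subseteq A_L$, so it is equivalent to $R_L$. By Lemma~\ref{descent}, $R_L$ is a maximal $A_L$-order, whence
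\begin{equation}\label{end}
R_L=\{q\in Q(A_L):qM\subseteq M\}.
\end{equation}

\begin{lemma}\label{strict}
Fix a place $\fq$ of $L$ and use the notation of Section~\ref{MODELS} for $O=O_\fq$.
\begin{enumerate}
\item $R_L$ contains a monic element of positive degree.
\item Let $\la\ge0$ be rational and put $V=\{r\in R_L:w_\la(r)\ge0\}$. If $I=\sum_{j=1}^su_jR_L$ is a right ideal of $R_L$, then $\pi^N(I\cap V)\subseteq\sum u_jV$ for some $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\La=R'\cap A_O$ and assume that $I\neq0$. Apply Lemma~\ref{normalise} to $M$ and to $IM$. We get $m\in M$, $m'\in IM$ and $p,p'$ such that $pM$ and $p'IM$ lie in $R'$, while $y=pm$ and $x=p'm'$ are monic. We may assume that their degrees are positive and that $\la\deg x,\la\deg y\in\ZZ$.

(1) By \eqref{end}, $z=mp$ lies in $R_L$. It has the same value as $y$ under every real valuation, so it is monic.

(2) Write $m'=\sum u_jm_j$ with $m_j\in M$. For $r\in I$ we have $m_jp'rM\subseteq m_jR'\subseteq M$. Hence
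\begin{equation}\label{expand}
m'p'r=\sum_ju_j(m_jp'r)\qquad\text{with }m_jp'r\in R_L.
\end{equation}
So the commuting operators $X(r)=\pi^{\la\deg x}m'p'r$ and $Y(r)=\pi^{\la\deg y}rz$ preserve $I$. They also preserve $w_\la$, and so make $I\cap V$ an $O[X,Y]$-module.

For a suitable $k$, the map $r\mapsto\pi^kp'rm$ embeds $I\cap V$ in $\La(\la)$. It carries $X$ and $Y$ to the operators of Lemma~\ref{monic}. Thus $I\cap V$ is a finitely generated $O[X,Y]$-module, say with generators $r_i$, and
\[
I\cap V\subseteq X(I\cap V)+\sum_i r_iV.
\]
By \eqref{expand}, a fixed power of $\pi$ multiplies $X(I\cap V)$ into $\sum u_jV$. The same is clearly true of each $r_iV$.
\end{proof}

\begin{proposition}\label{noeth}
For every effective $\QQ$-divisor $\Delta$, the algebra $W=R\cap P(\Delta)$ is noetherian and finitely generated.
\end{proposition}

\begin{proof}
\emph{Step 1: the general fibres.} Put $W_D=W\otimes_{\kk[g]}D$. Choose $0\ne f\in\kk[g]$ vanishing at $0$ and on the support of $\Delta$, and put $D'=D[f^{-1}]$. Then $W_{D'}=R_L\cap A_{D'}$. Choose $n_0\ge3$ such that, for $n\ge n_0$, the divisor $\xx_n$ is effective and $\gr_nR_L=H^0(E_L,\sM_n(-\xx_n))$. Extend $\xx$ to $E_{D'}$ by taking closures, and put $\sB=B(E_{D'},\sM(-\xx),\tau)$. For $n\ge n_0$ we have $\gr_nW_{D'}\subseteq\sB_n$, with torsion cokernel. After replacing $f$ by a multiple, equality holds for $n_0\le n<2n_0$, and hence for all $n\ge n_0$ by Lemma~\ref{relative}.

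Thus $\sB$ and $\gr W_{D'}$ are finite modules, on each side, over the finitely generated algebra $C=D'+\sB_{\ge n_0}$. This algebra is noetherian. Indeed, a right ideal $I$ of $C$ lies between the finitely generated modules $I\sB_{\ge n_0}$ and $I\sB$, whose quotient is finite over $D'$; left ideals are similar. So $W_{D'}$ is noetherian and finitely generated.

\emph{Step 2: each $W/(g-c)W$ is noetherian.} Let $w=w_{c,\Delta_c}$, whose values lie in $\frac1k\ZZ$ for some $k\geq1$. Put $W^t=\{r\in W:w(r)\ge t\}$, so that $W^1=(g-c)W$. The ring $\overline W=W/W^{1/k}$ embeds in the weight zero part of $A[\pi^{\pm1}]$ or $B[\pi^{\pm1}]$. It is therefore a subalgebra of $A$ or of $B$, and is noetherian by Proposition~\ref{facts}(1). If $r\in W$ has $w(r)=t$, then left multiplication by $(g-c)^{-kt}r^{k-1}$ embeds the right $\overline W$-module $W^t/W^{t+1/k}$ in $\overline W$. So $W/W^1$ is right noetherian, and symmetrically left noetherian.

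\emph{Step 3: $W$ is noetherian.} Let $I$ be a right ideal. By Step~1 there is $I_0=\sum_{j=1}^su_jW\subseteq I$ with $I_0\otimes D'=I\otimes D'$. Let $\fq\mid c$ be a prime of $D$ dividing $f$, and put $V=\{r\in R_L:w_{\fq,\Delta_c}(r)\ge0\}$. Comparing the coefficients of each $\xi_i$ gives
\[
(g-c)V\subseteq W\otimes O_\fq\subseteq V.
\]
By Lemma~\ref{strict}(2), $(I/I_0)\otimes O_\fq$ is therefore killed by a power of $f$. There are finitely many such $\fq$, so $f^NI\subseteq I_0$ for some $N$ by faithful flatness. Now $I/I_0$ is a submodule of $f^{-N}I_0/I_0$, which is noetherian by Step~2. Hence $I$ is finitely generated. Assumption~\ref{ass} is left-right symmetric, so $W$ is also left noetherian.

\emph{Step 4: $W$ is finitely generated.} Keep $\fq\mid c$, and let $z\in R_L$ be monic of degree $n>0$, as in Lemma~\ref{strict}(1). By Gaussian elimination, always pivoting on a coefficient of least order, $R_{\le n}$ has a $K$-basis $\{r_j\}$ with
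\[
w_{\fq,0}\Bigl(\sum\gamma_jr_j\Bigr)=\min_jw_{\fq,0}(\gamma_jr_j)\qquad\text{for all }\gamma_j\in L.
\]
Expanding $z$ in this basis shows that some $r_j$ is a scalar multiple of a monic element of degree $n$. A suitable $r=(g-c)^ir_j^l$, with $l>0$, has $w_{c,\Delta_c}(r)=0$, and so lies in $W\otimes O_\fq$. By Lemma~\ref{monic} for the model $A_{O_\fq}$, the ring $W\otimes O_\fq$ is a finitely generated $O_\fq[r]$-bimodule. Hence it is a finitely generated $O_\fq$-algebra.

Choose a finite subset of $W$ that generates $W_{D'}$ over $D'$, and $W\otimes O_\fq$ over $O_\fq$ for each $\fq$ dividing $f$. Together with $g$ it generates a subalgebra $W_1$ with $W_1\otimes D=W_D$. So $W_1=W$.
\end{proof}

We can now prove the main theorem. By Lemma~\ref{veronese} it applies to every $S^{(n)}$.

\begin{theorem}\label{main}
Let $\Delta^0$ be an effective $\QQ$-divisor and $U$ a maximal $P(\Delta^0)$-order. Then $g\in U$, and the following are equivalent:
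\begin{enumerate}
\item[(a)] $U$ is finitely generated;
\item[(b)] $U$ is left or right noetherian;
\item[(c)] $U$ attains its slopes;
\item[(d)] $U=R\cap P(\Delta)$ for a maximal $P_K$-order $R\supseteq K$ and a $\QQ$-divisor $\Delta\ge\Delta^0$.
\end{enumerate}
Conversely, for any such $R$ and $\Delta$, the ring $W=R\cap P(\Delta)$ is a finitely generated, noetherian maximal $P(\Delta^0)$-order, with $WK=R$ and $\Delta(W)=\Delta$.
\end{theorem}

\begin{proof}
Proposition~\ref{centre} gives $g\in U$. By Proposition~\ref{noeth}, (d) implies (a) and (b). By Proposition~\ref{attain}, each of these implies (c).

Assume (c). Then $\Delta=\Delta(U)\ge\Delta^0$ is a $\QQ$-divisor. Let $R_1\subseteq P_K$ be any order containing and equivalent to $R=UK$. We can choose nonzero $a,b\in U$ with $aR_1b\subseteq R$. So $R_1\cap P(\Delta)$ is equivalent to $R\cap P(\Delta)$, and hence to $U$ by Theorem~\ref{sandwich}. By maximality $U=R_1\cap P(\Delta)$, which also gives $R_1=R$. This proves (d).

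For the converse, clearly $WK=R$ and $\Delta(W)\ge\Delta$. Fix $c$, and pick $0\ne r\in R$ whose $\xi_0$-coefficient is zero. Some $K$-multiple $u$ of a power of $r$ lies in $W$ and has $w_{c,\Delta_c}(u)=0$. Since $w_{c,\la}(u)$ is strictly decreasing in $\la$, we get $\la_c(u)=\Delta_c$. Thus $\Delta(W)=\Delta$.

Finally, let $W_1\subseteq P(\Delta^0)$ contain and be equivalent to $W$. Then $W_1K=R$ by maximality of $R$, and $W_1\subseteq P(\Delta)$ by Lemma~\ref{easy}(2). So $W_1=W$.
\end{proof}

\begin{corollary}\label{hull}
Every finitely generated or one-sided noetherian order $U$ in $P(\Delta^0)$ is contained in an equivalent, noetherian maximal $P(\Delta^0)$-order.
\end{corollary}

\begin{proof}
By Proposition~\ref{facts}(1) over $\Kb$, the $K$-subalgebras of $P_K$ satisfy the ascending chain condition. So $UK$ lies in an equivalent maximal $P_K$-order $R_1$. By Proposition~\ref{attain} and the preceding proof, $R_1\cap P(\Delta(U))$ has the required properties.
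\end{proof}

\begin{corollary}\label{classes}
Suppose that $\operatorname{char}\kk=0$. The equivalence classes of noetherian orders in $T$ correspond bijectively to the pairs $([\dd],\Delta)$. Here $[\dd]$ is a $\operatorname{Gal}(\Kb/K)$-stable $\tau$-equivalence class of effective divisors of degree at most $8$ on $E_\Kb$, and $\Delta\ge[0]$ is a $\QQ$-divisor on $\mathbb A^1$.
\end{corollary}

\begin{proof}
Send $U$ to $([\dd],\Delta(U))$, where $(UK)_\Kb$ is equivalent to $A(\dd)$. By Proposition~\ref{facts}(3) and Lemma~\ref{easy}(2), this depends only on the class of $U$. For a Galois automorphism $\gamma$, the order $\gamma A(\dd)$ has the same associated graded ring as $A(\gamma\dd)$, so is equivalent to it. Hence $[\dd]$ is stable.

By Lemma~\ref{easy}(1), two $K$-orders that become equivalent over $\Kb$ are already equivalent, and then so are their intersections with $P(\Delta)$. Injectivity therefore follows from Proposition~\ref{attain} and Theorem~\ref{sandwich}.

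For surjectivity, note that the intersection of equivalent orders $R_1,R_2$ is an equivalent order, since in $aR_1b\subseteq R_2$ one may take $a,b\in R_1$. If $[\dd]$ is stable, the finitely many conjugates of $A(\dd)$ are equivalent. Their intersection descends to a $K$-order by Lemma~\ref{descent}. Enlarge this to an equivalent maximal $A_K$-order $R$, and take $R\cap P(\Delta)$.
\end{proof}

\section{Examples}\label{EX}

We finish with some maximal $T$-orders that are not equivalent to graded orders in $T$. Note that if $U\subseteq T$ is graded, then $\Delta(U)$ is supported at $0$, and $UK$ is obtained from an order in $A$ by extending scalars.

\begin{example}[A moving divisor]
Let $\varphi:E\to\mathbb P^1$ have degree between $2$ and $7$, and let $\dd$ be the divisor $\{\varphi=g\}$ on $E_K$. Let $R\subseteq A_K$ be generated over $K$ by the elements of degree one whose leading forms vanish on $\dd$. By \cite[Proposition~4.10(2)]{RSS} we have $R_\Kb=A(\dd)$. So $U=R\cap T$ is a noetherian maximal $T$-order. By Proposition~\ref{good},
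\[
\gr\bigl(U/(g-c)U\bigr)=B\bigl(E,\sM(-\varphi^{*}(c)),\tau\bigr)\qquad\text{for }c\ne0.
\]
Thus the fibres of $U$ are blown up at the members of a pencil. No point of $\dd$ lies in the $\tau$-orbit of a $\kk$-point, so $U$ is not equivalent to a graded order in $T$.
\end{example}

\begin{example}[Vertical divisors]\label{ex-vertical}
The subalgebra of $T$ generated by $g$ and $(g-1)T_1$ is $P([0]+[1])$. It is a noetherian maximal $T$-order with slope $1$ at $c=1$, so it is not equivalent to a graded order in $T$.

Now take $U=P([0]+\sqrt2\,[1])$. This is a maximal $T$-order by Lemma~\ref{easy}(2), and $\overline U=T/gT$. Its slope at $1$ is irrational, so by Theorem~\ref{main} it is neither noetherian nor finitely generated.
\end{example}

\end{document}
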